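\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}

\title{The 1-chromatic number of surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of Ringel asks for the largest chromatic number of a graph that can be drawn in a given surface with at most one crossing on each edge. We solve it for all but finitely many surfaces, both orientable and nonorientable. The answer equals Ringel's upper bound for eleven twelfths of the surfaces and is one less for the rest. The proof characterizes, for all large $n$, the surfaces in which the complete graph $K_n$ has such a drawing. We also find the minimum number of vertices in a polyhedral quadrangulation of each surface of large genus.
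\end{abstract}

\section{Introduction}

The Map Color Theorem~\cite{Rin74} determines how many colors are needed for the graphs that can be drawn in a surface without crossings. Ringel~\cite{Rin65,Rin81} raised the same question for \emph{1-embeddings}, drawings in which each edge is crossed at most once. The largest chromatic number of a graph with a 1-embedding in a surface $S$ is the \emph{1-chromatic number} $\chi_1(S)$. Ringel showed that it is at most
$$R(S)=\left\lfloor \frac{9+\sqrt{81-32\,\eps(S)}}{2}\right\rfloor,$$
where $\eps(S)$ is the Euler characteristic.

The bound is attained for the torus and the Klein bottle~\cite{Rin81} and, by the six color theorem of Borodin~\cite{Bor84}, it gives the correct value for the sphere. Schumacher~\cite{Sch84} showed that the projective plane needs only seven colors instead of eight. The general results are due to Korzhik, who used current graphs to prove that $\chi_1(S)\geq R(S)-34$~\cite{Kor94}, improved the constant to $10$~\cite{Kor97}, and found the exact value for an infinite family of nonorientable surfaces~\cite{Kor98}. The closest work to ours is Korzhik~\cite{Kor17}, which determines $\chi_1$ to within one for nonorientable surfaces of large genus, and exactly for about $7/12$ of the nonorientable surfaces. We know of no comparable result for orientable surfaces.

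We determine $\chi_1(S)$ for every surface of sufficiently large genus. Write $R=R(S)$ and $s=4(R-\eps(S))-\binom R2$. Then
$$\chi_1(S)=\begin{cases}
R-1 & \text{if $R$ is even and $s<R/6$,}\\
R-1 & \text{if $R$ is odd and $s=1$,}\\
R & \text{otherwise.}
\end{cases}$$
The two exceptions come from an elementary count, for which we claim no priority. The work lies in showing that there are no others.

The problem turns out to be about face distributions. In the drawings we need, the uncrossed edges cut the surface into triangles and quadrilaterals, and each quadrilateral contains two crossing diagonals. When $n$ is even, every vertex of $K_n$ has to lie on a triangle, so we must control the positions of about $n/3$ exceptional faces. Sun~\cite{Sun17} controlled the exceptional faces in minimum genus embeddings of $K_n$. Building on the handles of Ringel and Youngs, he alters a rotation so that several faces merge into one long face, refills that face with chords, and exchanges chords to move edges elsewhere. In Section 5 we likewise use handles to merge faces and then refill them. As in that paper, the proof has two steps:
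\begin{itemize}
\item A \emph{regular} step, which draws a nearly complete graph while leaving prescribed cycles as empty faces.
\item An \emph{additional adjacency} step, which fills those faces with triangles, crosscaps and the missing edges.
\end{itemize}
In place of current graphs, the regular step uses a decomposition theorem of Keevash~\cite{Kee18a,Kee18b}. Encoding a structure as a decomposition of a colored digraph is a method of Lamken and Wilson~\cite{LW00}, also used by Keevash and Staden~\cite{KS20}. Joining surfaces along several common faces is familiar from Grannell \emph{et al.}~\cite{GGS98}.

Sections 2 and 3 give the necessary conditions and state the main result. Sections 4--6 develop the tools, and Sections 7--9 carry out the construction. Polyhedral quadrangulations are treated in Section 10, and Section 11 lists some remaining questions.

\section{Notation and terminology}

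We refer to Mohar and Thomassen~\cite{MT01} for embeddings and rotation systems. Graphs are finite and simple, and surfaces are closed and connected. We write $\Delta(G)$ for the maximum degree of $G$, and $K_n-Z$ for the result of deleting the edges of $Z$ from $K_n$. A face is written as its boundary walk $[v_1,\dotsc,v_k]$, and each triple $(v_{i-1},v_i,v_{i+1})$ is a \emph{corner} at $v_i$. In an oriented surface, all boundary walks follow the orientation.

We will often need to place two sparse graphs so that they avoid each other.

\begin{theorem}[Sauer and Spencer~\cite{SS78}]\label{thm-pack}
If $G$ and $H$ have $n$ vertices and $2\Delta(G)\Delta(H)<n$, then $K_n$ contains edge-disjoint copies of $G$ and $H$.
\end{theorem}

\section{Combinatorics of 1-embeddings}

Consider a 1-embedding in $S$ of a connected graph with $v\geq3$ vertices and $e$ edges. A crossing between two edges with a common endpoint can be removed by swapping their initial segments, so we assume there is none. Turning each of the $x$ crossings into a vertex gives an embedding of a simple connected graph. After replacing any faces that are not disks by disks, we have a cellular embedding in a surface $S'$ with $\eps(S')\geq\eps(S)$.

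A face is of \emph{type $(a,b)$} if it has $a$ corners at original vertices and $b$ corners at crossings, and its \emph{weight} is $3a+2b-8$. Crossings are never adjacent, so $a\geq b$, and $a+b\geq3$ because the graph is simple. The types $(2,1)$, $(3,0)$ and $(2,2)$ have weights $0$, $1$ and $2$. All other types have $a\geq3$ and weight at least $3$.

\begin{proposition}\label{prop-weight}
The weights of the faces sum to $8(v-\eps(S'))-2e$. In particular, $e\leq4(v-\eps(S))$.
\end{proposition}
\begin{proof}
The values of $a$ sum to $2e$, the values of $b$ sum to $4x$, and by Euler's formula there are $\eps(S')-v+e+x$ faces.
\end{proof}

Define the \emph{slack} of $K_n$ in $S$ to be $s(n,S)=4(n-\eps(S))-\binom n2$. We have
\begin{equation}\label{eq-slack}
2s(n,S)=-8\eps(S)-n(n-9),\qquad s(n+1,S)=s(n,S)-(n-4),
\end{equation}
and $R(S)$ is the largest $n$ with nonnegative slack. We call $(n,S)$ \emph{admissible} in the following two cases:
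\begin{itemize}
\item $n$ is even and $s(n,S)\geq n/6$.
\item $n$ is odd, $s(n,S)\geq0$ and $s(n,S)\neq1$.
\end{itemize}

\begin{proposition}\label{prop-necessary}
If $n\geq4$ and $K_n$ has a 1-embedding in $S$, then $(n,S)$ is admissible.
\end{proposition}
\begin{proof}
Passing from $S$ to $S'$ lowers the slack by a nonnegative multiple of $4$, so it suffices to show that $(n,S')$ is admissible. Let $s=s(n,S')$. The weights sum to $2s$, so $s\geq0$.

Call a corner at an original vertex \emph{matched} if its two edges are both crossed or both uncrossed. Each vertex has an even number of unmatched corners, so its number of matched corners is congruent to $n-1$ modulo $2$. A face of type $(2,1)$ has no matched corner, and every other face has weight at least $a/3$. If $n$ is even, there are at least $n$ matched corners, and hence $2s\geq n/3$.

Suppose $n$ is odd and $s=1$. Apart from faces of type $(2,1)$, there is either one face of type $(2,2)$ or two of type $(3,0)$. In the first case, the two original vertices on that face are distinct and have one matched corner each, which is impossible. In the second case, parity forces the two triangles to have the same vertices, and hence the same edges. Those vertices then have degree $2$, a contradiction.
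\end{proof}

Our main result is the converse.

\begin{theorem}\label{thm-main}
There is an $n_0$ such that for all $n\geq n_0$ and every surface $S$, the graph $K_n$ has a 1-embedding in $S$ if and only if $(n,S)$ is admissible.
\end{theorem}

The formula in the introduction follows.

\begin{corollary}\label{cor-main}
For all but finitely many surfaces $S$, we have $\chi_1(S)=R(S)$ if $(R(S),S)$ is admissible, and $\chi_1(S)=R(S)-1$ otherwise. The genera for which the second case occurs have density $1/12$, for orientable and for nonorientable surfaces.
\end{corollary}
\begin{proof}
Let $R=R(S)$ and $s=s(R,S)$, and assume $R>\max(n_0,13)$. Since $s(R-1,S)=s+R-5$, the pair $(R-1,S)$ is admissible. Theorem~\ref{thm-main} gives both lower bounds.

Suppose a graph of chromatic number $k\geq R$ has a 1-embedding in $S$. A minimal $k$-chromatic subgraph is connected, has $v\geq k$ vertices, and has minimum degree at least $k-1$. By Proposition~\ref{prop-weight}, $(k-9)v\leq-8\eps(S)$, so $k=R$ by~\eqref{eq-slack}. If $v=R$, the subgraph is complete, and $(R,S)$ is admissible by Proposition~\ref{prop-necessary}. If $v\geq R+1$, then~\eqref{eq-slack} gives $s\geq(R-9)/2\geq R/6>1$, and again $(R,S)$ is admissible.

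As $S$ ranges over the orientable (resp.\ nonorientable) surfaces with $R(S)=n$, the slack $s(n,S)$ ranges over one residue class modulo $8$ (resp.\ $4$) in $[0,n-4)$. The proportion that is not admissible is $1/6+O(1/n)$ for even $n$ and $O(1/n)$ for odd $n$.
\end{proof}

\begin{remark}
The upper bound only uses $R\geq14$. For instance, the orientable surface of genus $8$ has $R=16$ and $s=0$, so its 1-chromatic number is at most $15$.
\end{remark}

\section{Maps with holes}

A \emph{map} is a cellular embedding in which each face is bounded by a cycle. In Sections 4--7, the faces of a map are divided into \emph{holes}, which are pairwise edge-disjoint and of even length, and \emph{tiles}, which are quadrilaterals. The \emph{pairs} of the map are its edges and the diagonals of its tiles, and a pair is \emph{inner} if it is not an edge of a hole. The map is \emph{clean} if no two of its pairs have the same endpoints. Drawing the diagonals in a clean map gives a 1-embedding.

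For a cycle $C$, let $\sigma(C)=5|C|/2-4$.

\begin{proposition}\label{prop-count}
Suppose a clean map in $S$ has $n$ vertices, $Q$ tiles, and set of holes $\CC$. At each vertex, the number of inner pairs and the number of holes have the same parity. The total number of inner pairs is
$$4Q-\sum_{C\in\CC}\frac{|C|}2=4(n-\eps(S))-\sum_{C\in\CC}\sigma(C).$$
\end{proposition}
\begin{proof}
A vertex on $k$ tiles and $c$ holes is on $k-c$ inner edges and $k$ diagonals. This gives the parity statement and, after summing, the left side. Euler's formula reads $Q=n-\eps(S)-\sum(|C|/2-1)$, which gives the right side.
\end{proof}

We use three operations. The first two may be applied within one oriented surface or between two of them, and they produce an oriented surface.

\begin{itemize}
\item To \emph{glue} two vertex-disjoint faces bounded by cycles of equal length, delete their interiors and identify their boundaries in opposite directions.
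\item To add a \emph{tube} between vertex-disjoint tiles $[a_1,a_2,a_3,a_4]$ and $[b_4,b_3,b_2,b_1]$, replace them by the four tiles $[a_i,a_{i+1},b_{i+1},b_i]$. The four old diagonals are released. There are twelve new pairs, all distinct, and each joins an $a_i$ to a $b_j$. Each of the eight vertices gains three pairs, one of them an edge, and loses one.
\item To fill a face $[y_1,\dotsc,y_\ell]$ of even length with a \emph{ladder}, divide it into the tiles $[y_i,y_{i+1},y_{\ell-i},y_{\ell+1-i}]$ for $1\leq i<\ell/2$. The new edges have index sum $\ell+1$ and the diagonals have index sums $\ell$ and $\ell+2$. These $3\ell/2-4$ pairs are distinct, none joins consecutive vertices of the face, and each $y_i$ is in one or three of them.
\end{itemize}

\section{Prescribing faces with handles}

This section shows that any sparse family of even cycles is the set of holes of a sparse clean map. From here on, $\kappa=10^7$.

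\begin{theorem}\label{thm-sparse}
Let $X$ be a graph on a set $V$ of $n$ vertices, with $n$ even. Let $\CC$ be a family of edge-disjoint directed cycles of even length in $X$, with at most $D\geq1$ of them through any vertex. If $D\leq n/\kappa$ and $\Delta(X)\leq n/\kappa$, then there is a clean oriented map on $V$ with set of holes $\CC$, in which no inner pair is an edge of $X$ and each vertex is in at most $\kappa D$ pairs.
\end{theorem}

We first build a supply of tiles on which handles can be attached.

\begin{lemma}\label{lem-supply}
Let $X$ be a graph on a set $V$ of $n$ vertices, with $n$ even, and let $d\geq2$ be a power of $2$ with $\Delta(X)+16d<n/200$. There is a clean oriented map on $V$ with no holes, no pair in $X$, and all degrees between $2d$ and $4d$.
\end{lemma}
\begin{proof}
Draw an $n$-cycle on the sphere and fill its two sides with ladders, one rotated by a single step from the other. The resulting graph is simple, has degrees between $2$ and $4$, and has $n-2$ faces. By Theorem~\ref{thm-pack}, we can place it on $V$ with no edge in $X$.

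Now let $M$ be any oriented quadrangulation on $V$ with no edge in $X$, an even number $F$ of faces, and degrees between $2d'$ and $4d'$, where $d'\leq d/2$. Then $F\geq d'n/2$. We claim that all the faces of $M$ can be matched up by tubes whose new pairs are distinct and avoid $X\cup E(M)$. Doing so releases every old diagonal, so it produces a clean map, and it doubles $F$ and every degree. Repeating this step proves the lemma.

Take a largest family of such tubes, with each face used at most once, and suppose two faces $f$ and $g$ are left over. Let $Y$ consist of $X$, the edges of $M$, and the new pairs. Then $\Delta(Y)+1\leq\Delta(X)+16d'+1<n/200$. Call a face of $M$ \emph{far} if none of its vertices is equal or $Y$-adjacent to a vertex of $f$ or $g$. The number of faces that are not far is at most $8\cdot(n/200)\cdot4d'<F/2$.

An unused far face could be joined to $f$, so every far face is used. As more than half of the faces are far, some tube joins two far faces $f'$ and $g'$. Replace it by tubes from $f$ to $f'$ and from $g$ to $g'$. Their pairs avoid $Y$, and they are distinct because $f'$ and $g'$ are disjoint from each other and from $f$ and $g$. This contradicts maximality.
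\end{proof}

The next operation plays the role of the handle in Sun~\cite[\S8]{Sun17}.

\begin{construction}[On input a directed cycle $C$ and tiles $g_1,\dotsc,g_j$]\label{con-merge}
Suppose that no edge of $C=[v_1,\dotsc,v_j]$ is in the embedding, and that the tiles $g_i=[v_i,a_i,b_i,c_i]$ are distinct. Do the following:
\begin{itemize}
\item add the edges of $C$, and
\item insert them in the rotation at each $v_i$ so that the corner $(c_i,v_i,a_i)$ becomes the three corners $(c_i,v_i,v_{i-1})$, $(v_{i-1},v_i,v_{i+1})$ and $(v_{i+1},v_i,a_i)$.
\end{itemize}
\end{construction}

Tracing the corners shows that $C$ is now a face, that the tiles $g_i$ have merged into one face
$$W_C=[\dotsc,v_{i+1},v_i,a_i,b_i,c_i,v_i,v_{i-1},\dotsc]$$
of length $5j$, and that all other faces are unchanged. Any three consecutive vertices of $W_C$ are distinct.

\begin{proof}[Proof of Theorem~\ref{thm-sparse}]
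Let $d$ be the power of $2$ with $16D\leq d<32D$, and take the map $M$ of Lemma~\ref{lem-supply}. It has at least $dn/2$ tiles. Any $u$ vertices meet at least $2du/4\geq Du$ tiles. By Hall's theorem, we can therefore choose a tile at $v$ for every $C\in\CC$ and every $v\in C$, with all choices distinct. Apply Construction~\ref{con-merge} to each cycle. It remains to refill the faces $W_C$.

Write $W_C=[w_1,\dotsc,w_\ell]$, where $\ell$ is even. Using temporary vertices $x_i$ and $y_i$, divide this face into the quadrilaterals
$$[w_i,w_{i+1},x_{i+1},x_i]\quad\text{and}\quad[x_i,x_{i+1},y_{i+1},y_i]\qquad(i\in\Z_\ell),$$
and fill $[y_1,\dotsc,y_\ell]$ with a ladder. Call the faces $[x_i,x_{i+1},y_{i+1},y_i]$ with $i$ odd the \emph{feet}. They partition the temporary vertices. We will glue each foot to an unused tile of $M$, after which the vertex set is $V$ again.

The pairs gained in this way are the edges and diagonals of the new quadrilaterals, other than the edges of the faces $W_C$ and the edges and diagonals of the feet. Regard them as a graph $\Gamma$ whose nodes are the temporary vertices and the corners $w_i$. This graph is simple, has maximum degree $5$, and has no edge within a foot or between two corners. Each corner has degree $3$. The only corners adjacent to $x_i$ are $w_{i-1},w_i,w_{i+1}$, which lie at distinct vertices of $V$, and no corner is adjacent to $y_i$.

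We glue the feet one at a time. A node is \emph{placed} once it is identified with a vertex of $V$, and the corners are placed from the start. Let $Y$ consist of $X$, the pairs of $M$, and the images of the edges of $\Gamma$ with both ends placed. Each corner of $M$ at a vertex $v$ accounts for two pairs of $M$ at $v$. When its tile is used, $v$ gains at most eight pairs: five from a foot, or two from a cycle $C$ and three from each of two corners of $W_C$. So $v$ is in at most $40d\leq\kappa D$ pairs, and at all times
$$\Delta(Y)+1\leq\Delta(X)+40d+1\leq1282n/\kappa.$$

For the next foot, let $U\subseteq V$ be the set of images of the placed nodes within distance $2$ of the foot in $\Gamma$. Then $|U|\leq4(5+20)=100$. At most $100(\Delta(Y)+1)\cdot4d<dn/4$ tiles of $M$ have a vertex equal or $Y$-adjacent to a vertex of $U$. At most $Dn+5Dn/2<dn/4$ tiles are ever used. Hence some unused tile has no such vertex, and we glue the foot to it.

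This rule ensures that any two neighbors in $\Gamma$ of a temporary vertex are placed at different vertices of $V$. Therefore the pairs gained at each step are distinct from one another. By the choice of the tile, they are not loops and are not in $Y$. The final map has all the stated properties.
\end{proof}

\section{Patches}

Most edges of $K_n$, including the diagonals released above, will be drawn on small surfaces that can be attached without creating vertices.

\begin{definition}
Consider a clean oriented map whose holes are $4$-cycles that partition its vertices. Call opposite vertices of a hole \emph{twins}, and call each set of two twins a \emph{class}. The map is a \emph{patch} if no pair joins twins and at most one inner pair joins any two classes.
\end{definition}

For $a\geq3$, let $T_a$ be the square grid on $\Z_{2a}\times\Z_{2a}$ in the torus, where the holes are the squares whose lower left vertex has both coordinates even. Two holes that are side by side are joined by the four pairs between their facing sides. Two diagonally adjacent holes are joined by one pair, and there are no other inner pairs. The ends of a side are in different classes, so $T_a$ is a patch. It has $a^2$ holes and $10a^2$ inner pairs, five at each vertex.

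The four vertices of a tile in a patch lie in different classes. Thus joining two copies of $T_3$ by one tube gives a patch $T'$. It has $18$ holes and $188$ inner pairs. A vertex on the tube is in seven inner pairs, while its twin is in five.

\begin{lemma}\label{lem-dense}
There are patches with arbitrarily many inner pairs per hole.
\end{lemma}
\begin{proof}
A patch with $Q$ tiles and $r$ holes has $4Q-2r$ inner pairs. Take $2^Q$ copies of it, indexed by $\{0,1\}^Q$. Whenever two indices differ only in coordinate $j$, join the $j$th tiles of the two copies by a tube. Two copies are joined by at most one tube, so the result is a patch, and it has twice as many tiles per hole. Now repeat.
\end{proof}

In a \emph{colored digraph}, each ordered pair of distinct vertices carries at most one arc of each color. The digraph is \emph{simple} if at most one arc in total joins any two vertices. Its \emph{count vector} lists the number of arcs of each color, and the \emph{degree vector} of a vertex lists its indegree and outdegree in each color. A \emph{pattern} of size $a$ consists of $a$ distinct vertices, each with a color and a direction. A vertex \emph{fits} the pattern if it is joined to each of them by an arc of the given color and direction.

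The following is the case of Keevash's theorem for ordinary digraphs with no vertex partition and no restriction on the allowed copies. See also the account in~\cite[\S3]{KS20}.

\begin{theorem}[Keevash~{\cite[Theorem 7.4]{Kee18b}}]\label{thm-keevash}
Let $\HH$ be a family of simple colored digraphs on $\{1,\dotsc,b\}$, with a finite set of colors, each of which is used. There is an $h$ such that, for every sufficiently small $\omega>0$, there are $\delta>0$ and $N_0$ with the following property. The arcs of a colored digraph $J$ on $N\geq N_0$ vertices can be partitioned into copies of members of $\HH$, provided that:
\begin{itemize}
\item[(K1)] The count vector of $J$ is an integer combination of those in $\HH$, and each degree vector of $J$ is an integer combination of the degree vectors in $\HH$.
\item[(K2)] The injections embedding members of $\HH$ in $J$ can be given weights in $[\omega N^{2-b},\omega^{-1}N^{2-b}]$ so that the total weight on each arc is between $1-\delta$ and $1+\delta$.
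\item[(K3)] At least $\omega N$ vertices fit each pattern of size at most $h$.
\end{itemize}
\end{theorem}

To \emph{label} a patch, name the twins of each class $i$ as $i_0$ and $i_1$, and direct each inner pair. The \emph{diagram} of a labeled patch is the following simple colored digraph on its classes:
\begin{itemize}
\item an inner pair directed from $i_\alpha$ to $j_\beta$ gives an arc $i\to j$ of color $\alpha\beta$, and
\item a hole $[j_0,i_0,j_1,i_1]$ gives an arc $i\to j$ of color $*$.
\end{itemize}
Each hole has this form for exactly one ordering of its two classes.

In any digraph with the colors $00,01,10,11,*$, we write the count vector as $(e_{00},e_{01},e_{10},e_{11},r)$ and put $e=\sum e_{\alpha\beta}$. At a vertex $i$, let $d_*$ count the incident arcs of color $*$. Let $d_\alpha$ count the arcs that represent pairs at $i_\alpha$, namely the outgoing arcs of colors $\alpha0,\alpha1$ and the incoming arcs of colors $0\alpha,1\alpha$.

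\begin{proposition}\label{prop-decompose}
For each $0<p<1/10$ there are $h$, $\eta>0$ and $N_0$ with the following property. Let $\theta\in[1/4,1/2]$, and put $\theta_*=p$ and $\theta_{\alpha\beta}=\theta$. A colored digraph $J$ on $N\geq N_0$ vertices can be partitioned into diagrams of patches, provided that:
\begin{itemize}
\item[(J1)] For each pattern of size $a\leq h$, with colors $\gamma_1,\dotsc,\gamma_a$, the number of vertices that fit it is within $\eta N$ of $\theta_{\gamma_1}\dotsm\theta_{\gamma_a}N$.
\item[(J2)] $d_0\equiv d_1\equiv d_*\pmod2$ at each vertex.
\item[(J3)] $e\equiv2r\pmod8$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-dense}, there is a patch $P$ with more than $2/p$ inner pairs per hole. Let $\HH$ consist of the diagrams of all labelings of $T_3$, $T_4$, $T'$ and $P$, padded with isolated vertices to a common order $b$. Take $h\geq b$ as in Theorem~\ref{thm-keevash}. We choose $\omega$ small in terms of $p$, then $\eta$ small, and then $N_0$ large. Condition (K3) follows from (J1).

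(Degree vectors) Fix a class $i$ of $T_3$. We may reverse an inner pair at $i$, swap the names of the twins at its other end, or swap the names in the other class on the hole of $i$. Each move changes exactly one arc at $i$. Starting from all possible labelings, the resulting differences of degree vectors generate every integer vector with $d_0=d_1=d_*=0$. Moreover, $(d_0,d_1,d_*)$ takes the value $(5,5,1)$ in $T_3$, and the values $(7,5,1)$ and $(5,7,1)$ in $T'$. These generate all triples that satisfy (J2).

(Count vectors) For $T_3$, $T_4$ and $T'$, the values of $(e,r)$ are $(90,9)$, $(160,16)$ and $(188,18)$. They generate $(10,1)$ and $(8,0)$. By (J3), we can subtract an integer combination of count vectors in $\HH$ from that of $J$ to leave a vector $z$ with $e=r=0$.

Summing $d_0\equiv d_*$ over all vertices shows that $e_{01}+e_{10}$ is even for $J$. By Proposition~\ref{prop-count}, the same is true for every diagram. Hence $e_{00}+e_{11}$ is even for $z$. Reversing a pair exchanges the colors $01$ and $10$, so it is enough to find relabelings that change $(e_{00},e_{11})$ by $(1,1)$ and by $(2,0)$.

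The inner pairs at a class lead to distinct classes, so the subscripts of their other ends can be chosen freely. For a class $i$ of $T_3$, give all ten of these ends the subscript $0$, except for one that is paired with $i_0$. Swapping $i_0$ and $i_1$ changes the contribution of these pairs from $(4,0)$ to $(5,1)$. In $T'$, take a class with five inner pairs at $i_0$ and seven at $i_1$, and give all twelve ends the subscript $0$. The swap changes $(5,0)$ to $(7,0)$. This proves (K1).

(Weights) The average count vector over the labelings of a patch is $(e/4,e/4,e/4,e/4,r)$. The ratio $e/r$ is $10$ for $T_3$ and exceeds $2/p$ for $P$, while $10<1/p\leq4\theta/p\leq2/p$. Thus, as $\theta$ varies, the vectors $(\theta,\theta,\theta,\theta,p)$ form a compact set in the relative interior of the planar cone spanned by these two averages. The averages for $T_4$ and $T'$ lie in the same plane and can be given a small fixed coefficient. So there are numbers $\lambda_H$, lying between two positive constants that depend only on $p$, such that
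$$\sum_{H\in\HH}\lambda_He_\gamma(H)=\theta_\gamma$$
for each color $\gamma$, where $e_\gamma(H)$ is the number of arcs of that color in $H$.

Let $\pi_H=\prod_\gamma\theta_\gamma^{e_\gamma(H)}$, and give each embedding of $H$ the weight $\lambda_HN^{2-b}/\pi_H$. Placing the vertices of $H$ one at a time and using (J1), we find that a given arc of color $\gamma$ is covered by
$$(1+O(\eta+1/N))\,e_\gamma(H)\pi_HN^{b-2}/\theta_\gamma$$
embeddings of $H$, where the implied constant depends only on $p$. The total weight on that arc is $1+O(\eta+1/N)$, which proves (K2).
\end{proof}

\section{The regular step}

We now show that for nearly complete graphs, the conditions of Proposition~\ref{prop-count} are sufficient.

\begin{theorem}\label{thm-regular}
Fix $\Delta_0$ and let $n$ be even and sufficiently large. Let $Z$ be a graph on $n$ vertices with $\Delta(Z)\leq\Delta_0$, and let $G=K_n-Z$. Let $\CC$ be a family of edge-disjoint even cycles in $Z$, with $c(v)$ of them through the vertex $v$. Suppose that
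\begin{itemize}
\item[(R1)] $\deg_G(v)\equiv c(v)\pmod2$ for each vertex $v$, and
\item[(R2)] $|E(G)|+\sum_{C\in\CC}\sigma(C)\equiv0\pmod8$.
\end{itemize}
Then there is a clean oriented map on $V(G)$ whose set of holes is $\CC$ and whose set of inner pairs is $E(G)$.
\end{theorem}
\begin{proof}
We may assume that $Z$ has a perfect matching. Indeed, an $n$-cycle $C$ and the pairs of a ladder inside it form a graph with $\sigma(C)$ edges and all degrees $3$ or $5$. By Theorem~\ref{thm-pack}, $G$ contains a copy of this graph. Moving the copy into $Z$ and adding $C$ to $\CC$ preserves (R1) and (R2), and increases $\Delta_0$ by $5$. At the end, we fill the hole $C$ with its ladder.

Let $N=n/2$, and call the edges $\{i_0,i_1\}$ of the matching \emph{classes} of \emph{twins}. A \emph{port} is a hole of the form $[i_0,j_0,i_1,j_1]$, and we represent it by an arc $i\to j$ of color $*$. It runs opposite to the hole of a patch represented by the same arc. We will build a map with many well-distributed ports and then close all of them with patches.

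Put $p=1/(100\kappa^2\Delta_0)$. Choose a prime $q$ with $\sqrt N\leq q\leq2\sqrt N$, and let $k=\lfloor N/q\rfloor$.

(A small map) On $k$ classes, take the cycles $[i_0,j_0,i_1,j_1]$ with $j-i\in\{2,\dotsc,\lfloor pk\rfloor+1\}$ modulo $k$, together with the \emph{rim} $[1_0,2_0,\dotsc,k_0,1_1,2_1,\dotsc,k_1]$. These cycles are edge-disjoint, and each vertex is on $2\lfloor pk\rfloor+1\leq3pk$ of them. Apply Theorem~\ref{thm-sparse}, with $X$ consisting of these cycles and the edges between twins. We obtain a clean oriented map $B$ whose holes are the rim and $k\lfloor pk\rfloor$ ports. No pair of $B$ joins twins, and each vertex is in at most $3\kappa pk$ pairs. Among the $2k(k-1)$ sets of two vertices from different classes, let $2\theta$ be the proportion that are not pairs of $B$. Then $\theta\in[1/4,1/2]$.

(Random copies) Identify the $N$ classes with points of the affine plane $\Z_q^2$, filling $k$ vertical lines and possibly part of one more. Each nonvertical line contains $k$ or $k+1$ classes. Independently on each such line, place a copy of $B$ by a uniformly random injection of its classes, naming the twins of each class at random. Direct at random every edge of $K_n$ that joins two classes on the line and is not a pair of the copy. Record these directed edges as arcs of colors $\alpha\beta$, as in a diagram, and the ports as arcs of color $*$. Let $J_0$ be the resulting colored digraph.

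For two classes on a nonvertical line, the arc of color $\gamma$ in a given direction is present with probability $\theta_\gamma+O(1/k)$. Take $h$ from Proposition~\ref{prop-decompose} and fix a pattern of size $a\leq h$. All but $O(\sqrt N)$ classes are joined to its members by $a$ distinct nonvertical lines. By independence, the expected number of classes that fit the pattern is $\theta_{\gamma_1}\dotsm\theta_{\gamma_a}N+O(\sqrt N)$.

This number depends on the choices for at most $hq$ lines, and changing one choice alters it by at most $k+1$. By the bounded differences inequality~\cite{McD89}, it deviates from its mean by more than $N^{0.9}$ with probability at most
$$2\exp\left(-\frac{2N^{1.8}}{hq(k+1)^2}\right)=\exp(-\Omega(N^{0.3})).$$
There are $O(N^h)$ patterns, so we may fix an outcome in which $J_0$ satisfies (J1) with error $O(N^{0.9})$.

(Joining the copies) Two classes lie on only one line, so no two copies of $B$ share a pair. Each vertex is in at most $3\kappa pkq\leq3\kappa pN$ of their pairs. After contracting each class to a point, these pairs form a graph of maximum degree at most $6\kappa pN$, and $Z$ forms one of maximum degree at most $2\Delta_0$. By Theorem~\ref{thm-pack}, we can permute the classes in the whole random construction so that no pair of a copy lies in $Z$. This does not affect (J1).

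Apply Theorem~\ref{thm-sparse} on all $n$ vertices, with $X$ consisting of $Z$ and the pairs of all the copies. The prescribed cycles are those of $\CC$, directed arbitrarily, and the reversed rims of the copies. The hypotheses hold with $D=q+\Delta_0$, since $\Delta(X)\leq\Delta_0+3\kappa pN\leq n/\kappa$. We get a map $M_0$ with $O(\sqrt N)$ pairs at each vertex. Regard each copy of $B$ as a separate surface, and glue its rim to the corresponding hole of $M_0$. A rim contains every vertex of its copy, so the result is a clean oriented map $M$ on $V(G)$. Its holes are the cycles of $\CC$ and the ports of the copies. Its inner pairs and the edges of these ports all lie in $G$.

(Closing the ports) Let $J$ have an arc for each of these ports and for each edge of $G$ that is not a pair of $M$. Such an edge keeps its direction from $J_0$ if it has one, and is otherwise directed arbitrarily. The digraphs $J$ and $J_0$ differ only in arcs that come from $Z$, from $M_0$, or from a vertical line. There are $O(\sqrt N)$ of these at each class, so $J$ satisfies (J1).

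By Proposition~\ref{prop-count}, the number of inner pairs of $M$ at $v=i_\alpha$ is congruent to $c(v)+d_*$ modulo $2$. The ports use another $2d_*$ edges of $G$ at $v$, so (R1) gives $d_\alpha\equiv d_*\pmod 2$. Since $n$ and the Euler characteristic of $M$ are even, the total number of inner pairs is congruent to $-\sum_{C\in\CC}\sigma(C)-6r$ modulo $8$. The ports use another $4r$ edges, so (R2) gives
$$e\equiv|E(G)|+\sum_{C\in\CC}\sigma(C)+6r-4r\equiv2r\pmod8.$$
Thus (J2) and (J3) hold, and Proposition~\ref{prop-decompose} partitions $J$ into diagrams.

For each diagram, take a new copy of its labeled patch and glue each hole to the port represented by the same arc, matching the names of the vertices. Every vertex of a patch is on exactly one hole, so the vertex set remains $V(G)$. Each port is closed exactly once, and the inner pairs of the patches supply each missing edge of $G$ exactly once.
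\end{proof}

\section{The additional adjacency step}

We fill the holes with the four \emph{inserts} in Table~\ref{tab-inserts}, each bounded by the cycle $C=[1,2,\dotsc,|C|]$. The band is a M\"obius band and the other three are disks. The wheel has even length $m$ and contains one new vertex $\infty$. The \emph{graph} of an insert consists of its edges and the diagonals of its quadrilaterals, omitting those at $\infty$. In each insert these pairs are distinct. The vertices $2$ and $4$ of a kite are its \emph{tips}.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|l|c|c}
insert & $|C|$ & faces & edges of graph & $\sigma(C)$\\ \hline
kite & $4$ & $[1,2,3]$, $[3,4,1]$ & $5$ & $6$\\
hexagon & $6$ & $[1,2,3]$, $[4,5,6]$, $[3,4,6,1]$ & $10$ & $11$\\
band & $6$ & $[1,2,5,4]$, $[2,3,6,5]$, $[3,4,1,6]$ & $15$ & $11$\\
wheel & $m$ & $[\infty,i,i+1,i+2]$ for odd $i\in\Z_m$ & $3m/2$ & $5m/2-4$
\end{tabular}
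\caption{The four inserts.}\label{tab-inserts}
\end{table}

\begin{proposition}\label{prop-fill}
Fix $\Delta_0$, let $n$ be sufficiently large, and let $S$ be a surface. On a set $V$ of $m=2\lfloor n/2\rfloor$ vertices, suppose we have a graph $L$ and the graphs of $a$ inserts, each a kite or a hexagon. Suppose these graphs are edge-disjoint and their union has maximum degree at most $\Delta_0$. Let $t(v)$ count the triangular faces of the inserts at $v$. If
$$a-|E(L)|=s(n,S)\qquad\text{and}\qquad t(v)+\deg_L(v)\equiv n-1\pmod2\quad\text{for all }v\in V,$$
then $S$ has a map with $2a$ triangles and all other faces quadrilaterals, whose edges and diagonals are the edges of $K_n-L$, each occurring once.
\end{proposition}
\begin{proof}
Let $\mu=0$ if $S$ is orientable. Otherwise choose $\mu\in\{1,2\}$ with $\mu\equiv\eps(S)\pmod2$. Add $\mu$ bands and, if $n$ is odd, one wheel on $V$, keeping all the graphs edge-disjoint by Theorem~\ref{thm-pack}. Let $Z$ be the union of $L$ and the graphs of all the inserts, let $\CC$ consist of their boundaries, and let $G=K_m-Z$.

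An insert through $v$ contributes to $\deg_Z(v)+c(v)$ an amount that is odd for the wheel, even for a band, and congruent to its number of triangular faces at $v$ for a kite or hexagon. Hence
$$\deg_Z(v)+c(v)\equiv t(v)+\deg_L(v)+(n-m)\equiv m-1\pmod2,$$
which is (R1). From the table,
\begin{align*}
|E(G)|+\sum_{C\in\CC}\sigma(C)&=\binom m2-|E(L)|+a-4\mu+(n-m)(m-4)\\
&=\binom n2+s(n,S)-4\mu-4(n-m)\\
&=4(m-\eps(S)-\mu),
\end{align*}
which gives (R2).

Apply Theorem~\ref{thm-regular} and fill each hole with its insert. The resulting map has the required faces, edges and diagonals, and its surface $S'$ is orientable exactly when $\mu=0$. If it has $Q$ quadrilaterals, then $\binom n2-|E(L)|=4Q+3a$ and $\eps(S')=n-Q-a$. Hence $s(n,S')=a-|E(L)|=s(n,S)$. The surfaces $S$ and $S'$ have the same Euler characteristic and orientability, so they are homeomorphic.
\end{proof}

\section{The odd and even cases}

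\begin{proof}[Proof of Theorem~\ref{thm-main}]
Necessity is Proposition~\ref{prop-necessary}. Suppose that $(n,S)$ is admissible and $n$ is large, and let $s=s(n,S)$. Since $s\geq0$, the genus of $S$ is large, and $S$ is obtained by adding a handle to a surface with slack $s-8$. Adding a handle preserves a 1-embedding, so by induction we may assume that the smaller surface is not admissible. In both cases below we apply Proposition~\ref{prop-fill} with $L$ edgeless and $\Delta_0=200$, and then draw the diagonals.

(Odd $n$) Here $s=0$ or $2\leq s\leq9$. If $s=0$, we use no kites or hexagons. Otherwise, choose distinct vertices $u_i$ for $i\in\Z_s$. Take $s$ kites, where the $i$th has tips $u_i$ and $u_{i+1}$ and two vertices of its own. Every vertex is on zero or two triangles.

(Even $n$) Here $n/6\leq s<n/6+8$, so $j=6s-n+1$ is odd and $1\leq j<49$. Take $s$ hexagons that are disjoint, except that $j$ of them share a single vertex. They cover exactly $6s-(j-1)=n$ vertices. The shared vertex is on $j$ triangles, and every other vertex is on one.
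\end{proof}

\begin{remark}
The drawings in these two cases have $\binom n2-3(n-\eps(S))$ crossings, which is the lower bound of Kainen~\cite{Kai72}. They therefore determine the crossing number of $K_n$ in certain surfaces of orientable genus about $n^2/16$. Sun~\cite{Sun24} showed that Kainen's bound is attained in genus $\lfloor(n-3)(n-4)/12\rfloor$ for $n\neq9$.
\end{remark}

\section{Polyhedral quadrangulations}

A map whose faces are all quadrilaterals is \emph{polyhedral} if any two faces are disjoint or meet in a single vertex or a single edge. Minimizing its number of vertices is the cubical analogue of the minimal triangulation problem of Jungerman and Ringel~\cite{JR80}. The minimum is known under the weaker requirements that the graph be simple~\cite{LEY21}, or that both the graph and its dual be simple~\cite{ASS23}.

\begin{theorem}
For all but finitely many surfaces $S$, the minimum number of vertices in a polyhedral quadrangulation of $S$ is the least positive integer $n$ such that
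\begin{itemize}
\item $n$ is even and $s(n,S)\leq-n/2$, or
\item $n$ is odd, and $s(n,S)=0$ or $s(n,S)\leq-3$.
\end{itemize}
\end{theorem}
\begin{proof}
A quadrangulation fails to be polyhedral exactly when the ends of a diagonal of one face lie together on another face. So it is polyhedral if and only if it is clean. By Proposition~\ref{prop-count}, its pairs then form a graph $K_n-L$ with all degrees even, where $L$ has $\ell=-s(n,S)$ edges. For even $n$, every degree of $L$ is odd, so $\ell\geq n/2$. For odd $n$, every degree of $L$ is even, so $\ell\neq1,2$.

Conversely, let $n$ be the least integer in the statement. By~\eqref{eq-slack}, $R(S)\leq n\leq R(S)+2$ and $\ell\leq2(n-1)$. For odd $n$, let $L$ be a union of at most two edge-disjoint cycles, with $\ell$ edges in total, on a set of $n-1$ vertices. For even $n$, let $L$ consist of a perfect matching and at most two cycles, all edge-disjoint. Theorem~\ref{thm-pack} provides these graphs unless $n$ is even and $\ell=n/2+1$ or $n/2+2$. In those cases, take a star with three or five edges, respectively, and a perfect matching of the remaining vertices. Now apply Proposition~\ref{prop-fill} with $a=0$.
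\end{proof}

\section{Concluding Remarks}

We determined the 1-chromatic number of every surface of sufficiently large genus. The threshold comes from Theorem~\ref{thm-keevash} and we have not made it explicit, so Ringel's problem remains open for a finite but very large set of surfaces. The formula of Corollary~\ref{cor-main} gives $6$ for the sphere, $7$ for the projective plane, and $9$ for the torus and the Klein bottle, all of which are the known values. Does it hold for every surface? Current graphs for the maps of Theorem~\ref{thm-regular} would be a natural route to a small threshold.

For large $n$, Kainen's bound is now known to be attained near genus $n^2/16$ and near genus $n^2/12$. Is it attained in every genus in between? Patches containing both triangles and quadrilaterals might show this.

Finally, one can allow faces of length up to $k$ and ask that all the vertices on each face receive different colors. Our drawings concern $k=4$. For larger $k$, the parity condition of Section 3 becomes a congruence modulo $k-2$, which can be met by faces of several different lengths. Which face distributions are then optimal?

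\end{document}
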